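# Short proofs of the lower bounds for frequency estimation with one-sided error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indyk, Narayanan and Woodruff proved that estimating $n$ frequencies to within $\varepsilon\|x\|_p$, without ever underestimating, requires $\Omega(\min(n,n^{1-1/p}/\varepsilon))$ bits in multi-pass insertion-only streams, and as many rows in a linear sketch. They proved the same bound for sketches that never overestimate. We give short, self-contained proofs of all three results, with explicit constants. The streaming bound follows by counting partitions of $[n]$, without information theory. The sketching bounds follow from elementary linear algebra, without duality or a rank inequality.

## 1. Introduction

### Setting

An algorithm receives a nonnegative vector $x\in\mathbb R^n$ and outputs an estimate $\hat x$. Fix $p\ge1$ and $\varepsilon>0$. The output is *accurate* if $\|\hat x-x\|_\infty\le\varepsilon\|x\|_p$. The algorithm has *success probability* $\delta>0$ if, on each input, it is accurate with probability at least $\delta$. We use the two models of [INW].

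* A **streaming algorithm** makes $r$ passes over a sequence of items from $[n]$, in which item $i$ occurs $x_i$ times. It has at most $2^s$ memory states, and it computes $\hat x$ from its final state and its coins. It *never underestimates* if, on each stream, $\hat x\ge x$ with probability 1.
* A **linear sketch** with $k\ge1$ rows is a random pair consisting of a matrix $A\in\mathbb R^{k\times n}$ and a decoder that computes $\hat x$ from $Ax$. It *never underestimates* if $\hat x\ge x$ for every outcome and every $x\ge0$. *Never overestimating* is defined in the same way.

Throughout, put
$$\Delta=\varepsilon n^{1/p},\qquad N=\min\bigl(n,\;n^{1-1/p}/\varepsilon\bigr).$$
Thus $\Delta$ is the error allowed on the all-ones vector $\mathbf 1$, and $n/(1+\Delta)\ge N/2$.

### Previous results and proofs

Indyk, Narayanan and Woodruff [INW] proved the following for success probability $2/3$ (and stated the third for $1/2$). I know of no later simplification of their proofs.

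1. **Streams, no underestimation: $s=\Omega(N)$** for constant $r$ and $p$, and $\varepsilon<1/4$ [INW, Theorem 3]. They turn the algorithm into a zero-error protocol for Mostly Set-Disjointness by verifying its answer and restarting. They bound the conditional information cost of this protocol and then apply a lower bound of Kamath, Price and Woodruff [KPW]. That bound in turn uses the direct sum theorem of [BJKS].

2. **Sketches, no underestimation: $k=\Omega(N)$** [INW, Theorem 1 and Corollary 1]. They apply linear programming duality and then a lower bound on the rank of matrices with large diagonal and small absolute row sums, which goes back to Fan and Hoffman [FH].

3. **Sketches, no overestimation: $k=\Omega(N)$** [INW, Theorem 5 and Corollary 3]. They use duality, the same rank bound, and a further argument that passes from one bad coordinate to $n/2$ of them.

### What is new

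The contribution is the proofs. Sections 2–4 establish the bounds below and use no outside result beyond basic linear algebra.

| Model | Bound | Method |
|---|---|---|
| Streams, no underestimation | $s\ge\dfrac{n-\log_2(1/\delta)}{2r(1+\Delta)}$ | count partitions |
| Sketches, no underestimation | $k+1\ge\dfrac{n}{1+\Delta}$ | take a sparsest solution |
| Sketches, no overestimation | $k\ge\dfrac{\delta(1-\varepsilon)n}{1+\Delta}$ | average over disjoint bases |

The streaming bound is also more general than the original. It holds for all $r$, $p$ and $\varepsilon$, and it remains $\Omega(N/r)$ when the success probability is only $2^{-n/2}$.

### Credit for ideas

Section 2 adapts the box-counting argument of Radhakrishnan and Srinivasan for $q$-party disjointness (see [Nis, Rou]). Yang and Zhang [YZ] give an elementary proof for the unique-intersection version of that problem. These results concern an item held by all $q$ players. They give $\Omega(n/q)$ communication and hence only $\Omega(n/q^2)$ space, which is trivial in the central case $q\approx\sqrt n$.

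Kamath, Price and Woodruff point out that the promise in their problem, that only one item is repeated, is an obstacle to fooling-set arguments. Our observation is that no promise is needed here: the inequality $\hat x\ge x$ must hold on every stream, however large its norm. So we neither use nor reprove their theorem.

Section 3 is the standard proof of Carathéodory's theorem [Car], applied to the average of the columns of $A$. Section 4 uses maximum-volume bases, also known as Auerbach bases or barycentric spanners [AK]. Removing them in layers resembles the peeling of coresets in [VX].

## 2. The streaming lower bound

**Theorem 1.** *An $r$-pass, $s$-bit streaming algorithm that never underestimates and has success probability $\delta$ satisfies*
$$s\ \ge\ \frac{n-\log_2(1/\delta)}{2r(1+\Delta)}.$$

We cut the stream into blocks and use the usual convention for coins. Fresh coins are drawn from a separate independent tape for each block of each pass, and from one more tape for the output. This does not change the distribution of the output. A shared read-only random string is also allowed, free of charge. Once all coins are fixed, the state after block $j$ of a given pass depends only on the state before that block and on the block's contents.

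**Proof.** Let $t=\lfloor1+\Delta\rfloor$. An *input* is a tuple $(S_1,\dots,S_{2t})$ of subsets of $[n]$, called *blocks*. It is streamed block by block, each block in increasing order. An input is a *partition* if every item lies in exactly one block; empty blocks are allowed. There are $(2t)^n$ partitions, and each has frequency vector $\mathbf 1$.

There are finitely many inputs, so almost every choice of coins underestimates on none of them. By averaging, fix such a choice that is accurate on at least $\delta(2t)^n$ partitions.

The *trace* of an input is the list of memory states at the end of each block in each pass. There are at most $2^{2trs}$ traces, and the trace determines the output.

Inputs with a common trace $\tau$ can be *spliced*: if for each $j$ we take block $j$ from any one of them, the resulting input again has trace $\tau$. Indeed, by induction along the run, each block is entered in the state prescribed by $\tau$, and is therefore left in the state prescribed by $\tau$.

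Now let $\tau$ be the trace of a partition on which the output $\hat x$ is accurate. For each item $i$, let
$$L_i=\{\,j:\ \text{some partition with trace }\tau\text{ puts }i\text{ in block }j\,\}.$$
Splicing these partitions gives an input with trace $\tau$ in which $i$ occurs in every block $j\in L_i$. The output on that input is still $\hat x$, and it is not an underestimate. Hence $|L_i|\le\hat x_i\le1+\Delta$, so $|L_i|\le t$.

It follows that at most $\prod_i|L_i|\le t^n$ partitions have trace $\tau$. Summing over traces,
$$\delta\,(2t)^n\le 2^{2trs}\,t^n .$$
Therefore $2trs\ge n-\log_2(1/\delta)$. ∎

For $\delta=2/3$ we have $n-\log_2(3/2)\ge0.4\,n$, so
$$s\ge \frac{N}{10r}.$$
This proves [INW, Theorem 3].

The proof uses only frequencies at most $2t$, which is less than $n$ when $\varepsilon<1/4$ and $n\ge4$. So, as in [INW], it suffices that the algorithm handles frequencies below $n$. Transcripts of communication protocols can be spliced in the same way, so the count also applies to $2t$-player blackboard protocols whose output is read from the blackboard.

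## 3. Sketches that never underestimate

**Theorem 2.** *For every $A\in\mathbb R^{k\times n}$ there is an $x\ge0$ with $Ax=A\mathbf 1$ and $\max_i x_i\ge n/(k+1)$. Consequently, a $k$-row sketch that never underestimates and has positive success probability satisfies $k+1\ge n/(1+\Delta)$.*

**Proof.** The system
$$Ax=A\mathbf 1,\qquad \sum_i x_i=n,\qquad x\ge0$$
has the solution $\mathbf 1$. Choose a solution $x$ with the fewest nonzero coordinates.

Suppose it has more than $k+1$ of them. Then the $k+1$ equations $Az=0$, $\sum_i z_i=0$ have a nonzero solution $z$ supported on those coordinates. Some coordinate of $z$ is negative, so we can increase $\lambda$ from $0$ until a positive coordinate of $x+\lambda z$ first reaches zero. This gives a sparser solution, a contradiction.

So $x$ has at most $k+1$ nonzero coordinates. They sum to $n$, and hence some $x_i\ge n/(k+1)$.

For the consequence, fix an outcome of the sketch that is accurate on $\mathbf 1$, and take $x$ and $i$ as above. The output $\hat x$ is the same on $\mathbf 1$ and on $x$, so
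$$\frac n{k+1}\le x_i\le\hat x_i\le1+\Delta.\qquad∎$$

Since $k+1\le2k$, we get $k\ge N/4$, which is [INW, Corollary 1]. If $k\le n/(2T)$, then $x/n$ is nonnegative, has the same sketch as $(1/n,\dots,1/n)$, and has a coordinate at least $T/n$. This is [INW, Theorem 1], with the constant $c=1/2$.

## 4. Sketches that never overestimate

For real $T\ge1$, let $v^{(i)}$ be the vector whose $i$th coordinate is $1$ and whose other coordinates are $1/T$.

**Theorem 3.** *Let $A\in\mathbb R^{k\times n}$. For all but at most $k\lceil T\rceil$ indices $i$, there is an $x\ge0$ with $Ax=Av^{(i)}$ and $x_i=0$. Consequently, for $\varepsilon<1$, a $k$-row sketch that never overestimates and has success probability $\delta$ satisfies $k\ge\delta(1-\varepsilon)n/(1+\Delta)$.*

**Proof.** From any finite family of vectors in $\mathbb R^k$, choose a basis of its span whose parallelepiped has maximum volume. (If the span is $\{0\}$, the basis is empty.) Every vector of the family has coefficients in $[-1,1]$ in this basis. Indeed, substituting the vector for a basis element multiplies the volume by the absolute value of the corresponding coefficient.

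Let $t=\lceil T\rceil$. Choose such a basis from the columns $a_1,\dots,a_n$ of $A$, remove it, and repeat on the remaining columns, for $t$ rounds in all. At most $kt$ columns are removed.

A surviving column $a_i$ has an expansion with coefficients in $[-1,1]$ in each of the $t$ disjoint bases. Averaging these expansions gives
$$a_i=\sum_{j\ne i}c_ja_j,\qquad |c_j|\le \frac1t\le\frac1T.$$
Set $x_i=0$ and $x_j=1/T+c_j$ for $j\ne i$. Then $x\ge0$ and $Ax=Av^{(i)}$.

For the consequence, take $T=1+\lfloor\Delta/(1-\varepsilon)\rfloor$. Then
$$\varepsilon\|v^{(i)}\|_p\le\varepsilon+\Delta/T<1,$$
so accuracy on $v^{(i)}$ requires $\hat x_i>0$. For a surviving index $i$, the output on $v^{(i)}$ equals the output on $x$, which forces $\hat x_i\le x_i=0$.

Thus each outcome of the sketch is accurate on at most $kT$ of the $n$ vectors $v^{(i)}$. Taking expectations,
$$\delta n\le kT\le \frac{k(1+\Delta)}{1-\varepsilon}.\qquad∎$$

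If $k\le n/(4T)$, there are at most $2kT\le n/2$ exceptional indices. This is [INW, Theorem 5], with $c=1/4$.

For constant $\delta$ and $\varepsilon$ bounded away from $1$, we get $k=\Omega(N)$, which is [INW, Corollary 3]. The proof there uses $\varepsilon<1/2$. Some such restriction is necessary, because $\hat x=0$ is always a valid output when $\varepsilon\ge1$.

## Appendix: tightness

The lower bounds do not depend on this appendix. For completeness, we also prove the matching no-underestimation upper bound [INW, Theorem 4]. We follow their split into large and small coordinates, with Chebyshev's inequality in place of an exponential moment. We do not revisit their no-overestimation algorithm.

Count-Min [CM] hashes $[n]$ into $w$ buckets, independently in each of $d$ tables, and stores the sum of each bucket. It estimates $x_i$ by the smallest sum among the buckets containing $i$, so it never underestimates.

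**Proposition 4.** *Let $p>1$ and $u=\min(p,2)$, and suppose $\Delta\ge n^\gamma$ with $\gamma>0$. Count-Min with 3-wise independent uniform hash functions, $w\ge2n/\Delta$ and $d\ge4/(\gamma(u-1))$ has success probability at least $1-1/n$.*

**Proof.** The case $x=0$ is trivial, so scale to $\|x\|_p=1$. Fix an item $i$ and a table, and let $Y$ be the sum of the other coordinates in the bucket of $i$. Then
$$\mathbb E\,Y\le\|x\|_1/w\le n^{1-1/p}/w\le\varepsilon/2.$$
By Markov's inequality, $\rho=\Pr[Y>\varepsilon]$ is at most $1/2$.

Next apply a union bound to the coordinates larger than $\varepsilon$, and Chebyshev's inequality to the contribution of the rest. Using $\sum_jx_j^u\le n^{1-u/p}$,
$$\rho\le\sum_{x_j>\varepsilon}\frac1w+\sum_{x_j\le\varepsilon}\frac{4x_j^2}{w\varepsilon^2}\le\frac4w\sum_j\Bigl(\frac{x_j}{\varepsilon}\Bigr)^u\le\frac{4n}{w\Delta^u}\le2\Delta^{1-u}.$$
Multiplying the two bounds gives $\rho^2\le n^{-\gamma(u-1)}$. So all $d$ tables fail for $i$ with probability $\rho^d\le n^{-2}$. A union bound over $i$ finishes the proof. ∎

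For fixed $p$ and $\gamma$, and $\varepsilon\le1$, this sketch has $O(n^{1-1/p}/\varepsilon)$ rows. On streams of polynomial length it needs $O(\log n)$ bits per row, including the hash functions if $w$ is a power of two. In this range Theorem 2 is therefore tight up to a constant factor, and Theorem 1 with constant $r$ is tight up to a factor $O(\log n)$.
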